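\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Ni}{N_{\mathrm{ini}}}
\newcommand{\per}{\mathrm{per}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Attracting periodic solutions of the inhibitory NNLIF model\\ with a large delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
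We study the inhibitory NNLIF model as $t\to\infty$ at a fixed delay $d$, assuming that the reset and firing potentials satisfy $V_R+V_F\ge0$. Let $b^*$ be the connectivity at which the sequence of pseudo-equilibria starts to oscillate. For $b<b^*$ and every large enough $d$, we prove that the equation has a periodic solution, close to a square wave, of period $2d+2c+o(1)$ with $c>0$. It attracts exponentially the nearby solutions, and also those whose initial activity stays on one side of the stationary value by a fixed margin. For $b^*\le b<0$, the stationary state is globally attracting for every delay. As a consequence, the approximation by pseudo-equilibria, which Rieutord and Salort proved on finitely many delay intervals, holds uniformly for all times once the period is corrected. The proofs rest on a comparison principle for the firing rate.
\end{abstract}

\noindent\textit{Keywords:} Integrate-and-Fire, Fokker--Planck equation, Delay, Periodic solutions, Comparison principle, Transition layers.\\
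\textit{Mathematics Subject Classification.} 35B10, 35B40, 35B51, 35Q84, 35Q92.

\tableofcontents

\section{Introduction}

\subsection{Context}

The nonlinear noisy leaky integrate-and-fire (NNLIF) model goes back to Brunel and Hakim \cite{BrHa}, who used it to explain collective oscillations in inhibitory networks. Its mathematical theory is surveyed in \cite{CR}. With a synaptic delay $d>0$, it is the system
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t u+\partial_v\big((bN(t-d)-v)u\big)-\partial_v^2u=N(t)\,\delta_{V_R}(v),\qquad t>0,\ v<V_F,\\
&u(t,V_F)=0,\qquad N(t)=-\partial_vu(t,V_F),\qquad t>0,\\
&u(0,\cdot)=u^0,\qquad N=\Ni\ \text{ on }[-d,0].
\end{aligned}
\right.
\end{equation}
Here $u(t,\cdot)$ is the distribution of the membrane potential. A neuron fires when its potential reaches $V_F$, and it restarts from $V_R<V_F$. The activity $N$ is the rate of these events. It acts on the network through the connectivity $b$, which is negative throughout this paper.

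Solutions are global \cite{CGGS,CRSS}, and they relax to the stationary state when $|b|$ is small \cite{CCP,CPSS,CRSS}. Without delay, Bhattacharya \cite{Bh} recently proved relaxation for every $b<0$. With a delay, the expected picture is stated by C\'aceres, Ca\~nizo and Ramos-Lora \cite[Section 1]{CCR2}. There should be a threshold $b^*<0$ such that solutions converge to the stationary state for all delays if $b>b^*$, and to a periodic solution of period about $2d$ if $b<b^*$ and $d$ is large.

Three kinds of results support this picture. Periodic solutions were obtained in \cite{IRSS} for a reduced equation that approximates \eqref{eq:main} under very strong inhibition. The linearized equation is analysed in \cite{CCR2}. It is unstable for $b<b^*$ and large $d$, and it is stable for $b>b^*$ provided that a certain response function keeps a constant sign, which is observed there numerically. Finally, pseudo-equilibria were introduced in \cite{CCR1} to describe large delays, and Rieutord and Salort \cite{RS} proved that solutions follow them on $[0,Md]$ when $M$ is fixed and $d\to\infty$.

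These results do not give the behaviour of \eqref{eq:main} as $t\to\infty$ at a fixed positive delay, outside weak connectivity. To our knowledge, even the existence of a nonconstant periodic solution was open; see also the conclusion of \cite{PRS} for a related model. We address these questions here.

\subsection{Main results and strategy}

We assume everywhere that
\begin{equation}\label{eq:hyp}
V_R<V_F,\qquad V_M:=\frac{V_R+V_F}{2}\ge0,\qquad b<0 .
\end{equation}
This includes the case $0<V_R<V_F$ treated in \cite{RS}.

\begin{definition}[Pseudo-equilibria, \cite{CCR1}]
For a constant $J\ge0$, let
\[
\ub(J,v)=\Phi_b(J)\,e^{-(v-bJ)^2/2}\int_{\max(v,V_R)}^{V_F}e^{(z-bJ)^2/2}\,dz,
\]
where $\Phi_b(J)$ is chosen so that $\ub(J)$ has mass one.
\end{definition}

This is the steady state when $N(t-d)$ is frozen at $J$, and $\Phi_b(J)$ is its activity. The following dichotomy is due to \cite{CCR1}. We also need the cycle to be unique and hyperbolic, so we give a full proof in Section~\ref{sec:bounds}.

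\begin{proposition}\label{prop:map}
The map $\Phi_b$ is decreasing and has one fixed point $\Nb$. There is $b^*<0$ such that $|\Phi_b'(\Nb)|-1$ has the sign of $b^*-b$. Let $G=\Phi_b\circ\Phi_b$.
\begin{enumerate}
\item If $b^*\le b<0$, then $\Nb$ is the only fixed point of $G$. In this case we set $N^-=N^+=\Nb$.
\item If $b<b^*$, then $G$ has exactly three fixed points $N^-<\Nb<N^+$. They satisfy $\Phi_b(N^\pm)=N^\mp$ and $G'(N^\pm)<1<G'(\Nb)$.
\end{enumerate}
\end{proposition}

We use the norms
\[
\|f\|_{L^1_v}=\int(1+v^2)|f(v)|\,dv,\qquad
\|f\|_*=\|f\|_{L^1_v}+\sup_{V_R<v<V_F}\frac{|f(v)|}{V_F-v}.
\]
Suprema of measurable functions are essential suprema. For $A\ge1$, let $\mathcal D_A$ be the set of data such that $u^0$ is a probability density with $\|u^0\|_*\le A$ and $\Ni:[-d,0]\to[0,A]$ is measurable. Let $\mathcal D_A^\circ\subset\mathcal D_A$ consist of the data for which
\[
\Ni\le\Nb-1/A\ \text{ on }[-d,0]\qquad\text{or}\qquad \Ni\ge\Nb+1/A\ \text{ on }[-d,0].
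\]
In \cite{RS}, $\Ni$ is constant and $u^0$ is $C^1$ with a finite second moment; the proof there also uses $u^0(V_F)=0$. Such data belong to some $\mathcal D_A$, and to some $\mathcal D_A^\circ$ unless $\Ni=\Nb$.

\begin{theorem}[Convergence to a periodic solution]\label{th:per}
Assume \eqref{eq:hyp} and $b<b^*$. There exist $c,d_0>0$, an increasing function $U_0\in C^1(\R)$ going from $N^-$ to $N^+$, and a decreasing function $U_1\in C^1(\R)$ going from $N^+$ to $N^-$, with the following property. For every $d\ge d_0$, Equation~\eqref{eq:main} has a periodic solution $(u_d^\per,N_d^\per)$, of minimal period $P_d>0$, such that:
\begin{enumerate}
\item As $d\to\infty$, $P_d=2d+2c+o(1)$ and
\[
\sup_{|t|\le P_d/4}\Big(|N_d^\per(t)-U_0(t)|+|N_d^\per(t+P_d/2)-U_1(t)|\Big)\longrightarrow0 .
\]
\item For every $A$ there are $d_A,C,\gamma>0$ such that, for $d\ge d_A$, each solution with data in $\mathcal D_A^\circ$ satisfies, for some phase $\varphi\in\R$,
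\begin{equation}\label{eq:conv}
\forall t>0,\qquad |N(t)-N_d^\per(t+\varphi)|+\|u(t)-u_d^\per(t+\varphi)\|_{L^1_v}\le Ce^{-\gamma t/d}.
\end{equation}
\item There are $\delta,C,\gamma>0$ such that, for $d\ge d_0$, estimate \eqref{eq:conv} also holds whenever the probability density $u^0$ and the history $\Ni\ge0$ satisfy, for some $t_0$,
\[
\|u^0-u_d^\per(t_0)\|_*+\|\Ni-N_d^\per(t_0+\cdot)\|_{L^\infty(-d,0)}\le\delta .
\]
\end{enumerate}
\end{theorem}

The second result holds for all delays. Together with Theorem~\ref{th:per}, it shows that $b^*$ is the exact threshold for global convergence independently of the delay.

\begin{theorem}[Arbitrary delays]\label{th:all}
Assume \eqref{eq:hyp}, let $d>0$ and take data in $\mathcal D_A$. Then $N\le C_*A$, where $C_*$ depends only on $V_R,V_F$. For every $\eta>0$ there is $T$, independent of $d$ and of the data in $\mathcal D_A$, such that
\begin{equation}\label{eq:band}
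\forall t\ge T(1+d),\qquad N^--\eta\le N(t)\le N^++\eta .
\end{equation}
If $b^*\le b<0$, then $|N(t)-\Nb|+\|u(t)-\ub(\Nb)\|_{L^1_v}\to0$. If $b^*<b<0$, this quantity is at most $Ce^{-\gamma t/(1+d)}$, with $C,\gamma>0$ independent of $d$.
\end{theorem}

From these two theorems we deduce a version of \cite[Theorem 1]{RS} that is global in time.

\begin{corollary}[Pseudo-equilibria for all times]\label{cor}
Assume \eqref{eq:hyp} and $\|u^0\|_*<\infty$, and let $\Ni\ge0$ be constant. If $b\ge b^*$, set $L_d=d$. If $b<b^*$, assume $\Ni\ne\Nb$ and set $L_d=P_d/2$. For every $\eta>0$ there are $R,d_1$ such that, for all $d\ge d_1$, all integers $n\ge0$ and all $t\in[nL_d+R,(n+1)L_d-R]$,
\[
|N(t)-\Phi_b^{n+1}(\Ni)|+\|u(t)-\ub(\Phi_b^n(\Ni))\|_{L^1_v}\le\eta .
\]
\end{corollary}

The theorem of \cite{RS} says that the mean of this error over $[nd,(n+1)d]$ tends to zero as $d\to\infty$, for each fixed $n$.\footnote{The limit activity on this interval is written $\Phi_b^n(\Ni)$ in \cite{RS}. We use the index $n+1$, since the flux of $\ub(J)$ is $\Phi_b(J)$.} Here the estimate is uniform in $n$, and it is pointwise outside layers of bounded width. Replacing $d$ by $P_d/2$ is necessary, see Remark~\ref{rk:sharp}.

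\medskip
The estimates of \cite{RS} lose a constant on each delay interval, so a global result needs some structure that survives iteration. We obtain it in three steps.

First, we prove that stronger inhibition lowers the firing rate at \emph{every} later time. This does not follow from the usual maximum principle, because a neuron that fires earlier is also reset earlier. The idea is to compare two potentials $x\le y$ through the position of their midpoint. If it is below $V_M$, a neuron started at $y$ has the larger firing rate at all times. If it is above $V_M$, the density is larger at $x$ than at $y$. Folding the potential axis at $V_M$ combines the two facts. As a special case, this proves the sign property conjectured in \cite{CCR2}, under \eqref{eq:hyp}.

Second, up to a decaying error, \eqref{eq:main} takes the form $N(\cdot+d)=\F N$, where $\F$ reverses order and does not depend on $d$. Theorem~\ref{th:all} then follows from the small-gain argument of Angeli and Sontag \cite{AS}. For $b<b^*$, the map $\F^2$ is monotone and bistable, and $U_0,U_1$ are its travelling fronts, with time in the role of space. We construct them with the dilation method of Yagisita \cite{Ya} and Fang and Zhao \cite{FZ}. Their stability comes from the squeezing method of Fife and McLeod \cite{FM} and Chen \cite{Ch}.

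Third, we show that a train of alternating fronts contracts in every direction except time translation. Comparing a solution with its own translate then produces the periodic orbit. For scalar delay equations, square waves and their transition layers were studied by Mallet-Paret and Nussbaum \cite{MN} and by Chow, Lin and Mallet-Paret \cite{CLM}. That work is the model for the first statement of Theorem~\ref{th:per}.

\medskip
Section~\ref{sec:lin} treats the linear equation with a given input, and Section~\ref{sec:comp} proves the comparison principle. Section~\ref{sec:bounds} contains the proofs of Proposition~\ref{prop:map} and Theorem~\ref{th:all}. The fronts are studied in Section~\ref{sec:front}. Theorem~\ref{th:per} and Corollary~\ref{cor} are proved in Section~\ref{sec:proof}. The last section lists what remains open.

\section{Exponential stability of the linear equation with a given input}\label{sec:lin}

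Fix $B\ge\Phi_b(0)+1$ and let $\X=\{J\in L^\infty(\R):0\le J\le B\}$, with the weak-$*$ topology. This space is compact and metrizable, and $(J,t)\mapsto J(\cdot+t)$ is continuous. Constants may depend on $b,V_R,V_F,B$, but never on the input or on $d$.

For $J\in\X$, we consider \eqref{eq:main} with $J(t)$ in place of $N(t-d)$. After extending $u$ by zero to $v>V_F$, the equation becomes
\begin{equation}\label{eq:lin}
\partial_tu+\partial_v\big((bJ(t)-v)u\big)-\partial_v^2u=N(t)(\delta_{V_R}-\delta_{V_F})\qquad\text{on }\R .
\end{equation}
We write $\tau=t-s$. Let $p_J(t,s,x,\cdot)$ be the Gaussian density with mean $xe^{-\tau}+b\int_s^te^{r-t}J(r)\,dr$ and variance $1-e^{-2\tau}$, and let $\Delta_J(t,s,v)=p_J(t,s,V_R,v)-p_J(t,s,V_F,v)$. A \emph{solution} with datum $f$ at time $s$ is a pair $(u,N)$, with $N\in L^1_{\rm loc}([s,\infty))$, such that
\begin{equation}\label{eq:duh}
u(t,v)=\int p_J(t,s,x,v)f(dx)+\int_s^t\Delta_J(t,r,v)N(r)\,dr,\qquad u(t,v)=0\ \text{ for }v>V_F .
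\end{equation}
This is Duhamel's formula for \eqref{eq:lin}, so classical solutions are included. We will see that the solution exists and is unique. We denote it by $u(t)=\Gamma_J(t,s)f$ and its activity by $N_f$.

\begin{theorem}\label{th:forget}
If $f\in L^1_v((-\infty,V_F))$ has zero mean, then for $t>s$
\[
\|\Gamma_J(t,s)f\|_{L^1_v}\le Ce^{-\tau/2}\|f\|_{L^1_v},\qquad |N_f(t)|\le Ce^{-\tau}\|f\|_* .
\]
For $\tau\ge1$, the norm $\|f\|_*$ may be replaced by $\|f\|_{L^1_v}$.
\end{theorem}

The first estimate, with an unspecified rate, was proved in \cite{RS} by the Doeblin--Harris method. We use the reflection coupling of Lindvall and Rogers \cite{LR} instead, because it also gives the first half of the comparison principle.

\subsection{Representation of the activity}

Consider the process $dV=(bJ(t)-V)\,dt+\sqrt2\,dW$, which spikes and jumps to $V_R$ whenever it reaches $V_F$. The next statement is of a classical kind. The Volterra equation in its proof comes from \cite{CGGS}, and the whole-line formulation is also used in \cite{Bh}.

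\begin{proposition}\label{prop:rep}
For $x<V_F$, there is a unique solution with datum $\delta_x$ at time $s$. Its density is the law of the process started at $x$, and is positive on $(-\infty,V_F)$. Its activity $n_J(t,s,x)$ is the density of the mean number of spikes. It is continuous in $(J,t,s,x)$ for $t>s$. For every $T$ there are $C,\nu>0$ such that, for $0<\tau\le T$,
\begin{equation}\label{eq:n}
0<n_J(t,s,x)\le Cg_\nu(\tau,V_F-x),\qquad g_\nu(\tau,\xi):=(\xi+\tau)\tau^{-3/2}e^{-\nu\xi^2/\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Since $bJ\le0$, the intervals between spikes dominate independent copies of the passage time from $V_R$ to $V_F$ without input. The mean spike measure is therefore locally finite. Apply It\^o's formula to $(r,y)\mapsto\int p_J(t,r,y,v)\phi(v)\,dv$, for a test function $\phi$. This shows that the law of $V_t$ satisfies \eqref{eq:duh}, with the mean spike measure in place of $N(r)\,dr$, whenever $t$ is not an atom of that measure.

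Let $\psi(t,s,x)=-2\partial_vp_J(t,s,x,V_F)$. The explicit formula gives $|\psi(t,s,x)|\le Cg_\nu(\tau,V_F-x)$ for $x\le V_F$ and $\tau\le T$. Moreover
\[
-2\partial_vp_J(t,r,V_F,V_F+\varepsilon)=\frac{2(\varepsilon+\beta)}{\sqrt{2\pi}\,\sigma^3}\,e^{-(\varepsilon+\beta)^2/2\sigma^2},\qquad \sigma^2=1-e^{-2(t-r)},\quad\beta=O(t-r).
\]
The part with prefactor $\beta$ is $O((t-r)^{-1/2})$ and tends to $\psi(t,r,V_F)$ as $\varepsilon\downarrow0$. The part with prefactor $\varepsilon$ is an approximate identity in $t-r$, because $\int_0^\infty\varepsilon(4\pi h^3)^{-1/2}e^{-\varepsilon^2/4h}dh=1$. We write $\partial_vu(t,V_F+\varepsilon)=0$, integrate against a test function of $t$ and let $\varepsilon\downarrow0$. The mean spike measure then has a density, which solves
\begin{equation}\label{eq:volt}
N(t)=\psi(t,s,x)+\int_s^t\big(\psi(t,r,V_R)-\psi(t,r,V_F)\big)N(r)\,dr .
\end{equation}
The kernel is $O((t-r)^{-1/2})$ on bounded intervals. Its Neumann series converges and the resolvent obeys the same bound. The same derivation shows that a solution with zero datum satisfies the homogeneous equation, which gives uniqueness. Continuity follows by dominated convergence in the series, since $J$ enters only through the mean of $p_J$.

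We have $g_\nu\le C/\tau$ and $\int_0^Tg_\nu\,d\tau\le C$. Splitting the next integral at $\tau/2$, we deduce
\[
\int_0^\tau(\tau-r)^{-1/2}g_\nu(r,\xi)\,dr\le C\tau^{-1/2}e^{-\nu\xi^2/2\tau}.
\]
This proves the upper bound in \eqref{eq:n}, with $\nu$ halved.

As $N$ is continuous, so is $u$ for $t>s$, and the limit $\varepsilon\uparrow0$ above gives $N(t)=-\partial_vu(t,V_F^-)$. In the variables $e^{2t}/2$ and $e^tv-b\int_s^te^rJ(r)\,dr$, the function $e^{-t}u$ is a nonnegative supersolution of the heat equation, of mass one, on the left of a locally Lipschitz curve. It is a solution near that curve. The strong maximum principle gives $u>0$. Hopf's lemma, applied on the left of a straight segment that lies in the domain and ends at the boundary point, gives $N>0$.
\end{proof}

For $f\in L^1$, the solution is obtained by superposition, so that $N_f(t)=\int n_J(t,s,x)f(x)\,dx$. The Markov property gives $\Gamma_J(t,r)\Gamma_J(r,s)=\Gamma_J(t,s)$. For $\tau\le1$ we have $\int_0^\infty g_\nu\,d\xi\le C\tau^{-1/2}$ and $\int_0^\infty\xi g_\nu\,d\xi\le C$, and $g_\nu$ is bounded on $\xi\ge V_F-V_R$. Hence, for $\tau\le1$,
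\begin{equation}\label{eq:short}
\int_s^{s+1}|N_f|\le C\|f\|_{L^1},\qquad
|N_f(t)|\le C\min\big(\tau^{-1}\|f\|_{L^1},\ \tau^{-1/2}\|f\|_{L^\infty},\ \|f\|_*\big).
\end{equation}

\subsection{Ordering of the spikes by reflection}

\begin{proposition}\label{prop:coupling}
Let $x\le y<V_F$ with $x+y\le2V_M$. Then, for all $t>s$,
\[
n_J(t,s,x)\le n_J(t,s,y),\qquad \|\Gamma_J(t,s)(\delta_x-\delta_y)\|_{L^1}\le\frac{2(y-x)}{\sqrt{e^{2\tau}-1}} .
\]
\end{proposition}

\begin{proof}
Let $Y$ be the process started at $y$ and driven by $W$. Let $X$ start at $x$ and be driven by $-W$ until $t_*=\inf\{t\ge s:X_t\ge Y_t\}$. Up to that time, $S=X+Y$ jumps only downwards, and between jumps
\[
S'=2bJ-S\le2V_M-S .
\]
So $S\le2V_M$. It follows that $X\le V_M$, so $X$ does not spike on $[s,t_*]$. It also follows that $X\le2V_M-V_F=V_R$ whenever $Y$ spikes. Thus $Y$ never jumps strictly below $X$, and $X_{t_*}=Y_{t_*}$ if $t_*<\infty$.

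Set $X=Y$ after $t_*$. By the reflection principle, $X$ has the law of the process started at $x$. Each spike of $X$ is a spike of $Y$, which proves the first inequality. Before $t_*$,
\[
0<e^{t-s}(Y_t-X_t)\le y-x+2\sqrt2\int_s^te^{r-s}\,dW_r .
\]
The last term is a Brownian motion evaluated at time $4(e^{2\tau}-1)$. Hence $\PP(t_*>t)\le(y-x)(e^{2\tau}-1)^{-1/2}$, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:forget}]
For every $x<V_F$, Proposition~\ref{prop:coupling} applies to $x$ and $V_R$, taken in increasing order. Writing $f=\int(\delta_x-\delta_{V_R})f(x)\,dx$, we get $\|\Gamma_J(t,s)f\|_{L^1}\le Ce^{-\tau}\|f\|_{L^1_v}$; for $\tau\le1$ this is just the $L^1$ contraction. The bounds on $N_f$ follow from \eqref{eq:short}, applied from time $\max(s,t-1)$. Finally, for $\tau\ge1$, the Gaussian formula gives
\[
\|p_J(t,s,x,\cdot)-p_J(t,s,V_R,\cdot)\|_{L^1_v}\le C(1+x^2)e^{-\tau},
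\]
and this is trivial for $\tau\le1$. We insert these bounds in \eqref{eq:duh} and obtain $\|\Gamma_J(t,s)f\|_{L^1_v}\le C(1+\tau)e^{-\tau}\|f\|_{L^1_v}$.
\end{proof}

\subsection{The solution defined for all times}

Fix a smooth probability density $f_0$ with compact support in $(-\infty,V_R)$. By \eqref{eq:short} and \eqref{eq:duh}, the activity and the $L^1_v$ norm of $\Gamma_J(t,s)f_0$ are uniformly bounded. By Theorem~\ref{th:forget}, this density and its activity converge as $t-s\to\infty$, uniformly in $J$ and $t$. We denote their limits as $s\to-\infty$ by
\[
u_J(t)\qquad\text{and}\qquad\F J(t).
\]
Again by Theorem~\ref{th:forget}, $u_J$ is the only solution of mass one that is defined on $\R$ and bounded in $L^1_v$. In particular $u_J=\ub(J)$ and $\F J=\Phi_b(J)$ when $J$ is constant. The map $\F$ commutes with translations, $\F J(t)$ depends only on $J|_{(-\infty,t]}$, and $(J,t)\mapsto\F J(t)$ is continuous.

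Passing to the limit in \eqref{eq:duh},
\[
u_J(t,v)=p_J(t,-\infty,0,v)+\int_{-\infty}^t\Delta_J(t,s,v)\,\F J(s)\,ds .
\]
For $\tau\le1$, the quantity $|\Delta_J|+|\partial_v\Delta_J|$ is at most $Cg_\nu(\tau,|v-V_R|)+Cg_\nu(\tau,|v-V_F|)$. For $\tau\ge1$, it is at most $Ce^{-\tau}e^{-\nu v^2}$. Therefore, with a smaller $\nu$,
\begin{equation}\label{eq:gauss}
u_J(t,v)+|\partial_vu_J(t,v)|\le Ce^{-\nu v^2},\qquad \|u_J(t)\|_*\le C .
\end{equation}
By dominated convergence, $\partial_vu_J(t,v)$ is continuous in $(J,t)$ for $v\ne V_R,V_F$.

\section{A comparison principle for the activity}\label{sec:comp}

\begin{theorem}\label{th:comp}
For $J_1,J_2\in\X$,
\begin{equation}\label{eq:kernel}
\F J_1(t)-\F J_2(t)=-\int_{-\infty}^tK_{J_1,J_2}(t,s)\,(J_1-J_2)(s)\,ds,
\end{equation}
where $K$ is continuous in $(J_1,J_2,t,s)$ for $t>s$, and
\[
0<K_{J_1,J_2}(t,s)\le C\tau^{-1/2}e^{-\tau/2}.
\]
In particular, $J_1\le J_2$ implies $\F J_1\ge\F J_2$. Moreover,
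\begin{equation}\label{eq:udiff}
\|u_{J_1}(t)-u_{J_2}(t)\|_{L^1_v}\le C\int_{-\infty}^te^{-(t-s)/2}|J_1-J_2|(s)\,ds .
\end{equation}
\end{theorem}

The main point is the sign of $K$. Proposition~\ref{prop:coupling} covers the pairs of potentials whose midpoint is below $V_M$. We treat the other pairs by a two-point maximum principle.

\begin{proposition}\label{prop:shape}
If $x\le y\le V_F$ and $x+y\ge2V_M$, then $u_J(t,x)\ge u_J(t,y)$.
\end{proposition}

\begin{proof}
It is enough to prove this for $u(t)=\Gamma_J(t,s)f_0$ and to let $s\to-\infty$. The admissible pairs form a compact triangle in $[V_R,V_F]^2$. For $\varepsilon>0$, let
\[
H(t,x,y)=e^{-t}\big(u(t,x)-u(t,y)\big)+\varepsilon(1+t-s).
\]
This function is continuous. It is positive at $t=s$, on the side $x=y$ and on the side $y=V_F$. Suppose that it first vanishes at $(t_0,x,y)$. Then $V_R<x<y<V_F$. Near these points $\partial_vu$ and $\partial_v^2u$ are continuous, and $u$ is Lipschitz in time.

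The directions $\pm(1,-1)$ and $(1,1)$ keep $(x,y)$ in the triangle. Minimality at time $t_0$ therefore gives
\[
\partial_vu(x)+\partial_vu(y)=0,\qquad\partial_v^2u(x)\ge\partial_v^2u(y),\qquad\partial_vu(x)\ge0 .
\]
We have $\partial_t(e^{-t}u)=e^{-t}(\partial_v^2u+(v-bJ)\partial_vu)$. So, for almost every $t$, as $t\uparrow t_0$,
\[
\partial_tH(t,x,y)\ge e^{-t_0}\big(x+y-2bJ(t)\big)\partial_vu(t_0,x)+\varepsilon+o(1)\ge\varepsilon+o(1).
\]
Then $H(t,x,y)<0$ just before $t_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
\textbf{Step 1. The kernel.} The difference $w=u_{J_1}-u_{J_2}$ solves \eqref{eq:lin} with input $J_1$ and the extra source $h=-b(J_1-J_2)\partial_vu_{J_2}$, which has zero mean. Hence
\[
w(t)=\Gamma_{J_1}(t,s_0)w(s_0)+\int_{s_0}^t\Gamma_{J_1}(t,s)h(s)\,ds,
\]
and the activities satisfy the corresponding identity. Indeed, by Fubini's theorem, the difference of the two sides satisfies \eqref{eq:duh} with zero datum. We let $s_0\to-\infty$ and use Theorem~\ref{th:forget} and \eqref{eq:gauss}. This gives \eqref{eq:udiff}, and \eqref{eq:kernel} with
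\[
K_{J_1,J_2}(t,s)=-|b|\int_{-\infty}^{V_F}n_{J_1}(t,s,x)\,\partial_xu_{J_2}(s,x)\,dx .
\]
The upper bound follows from \eqref{eq:short} for $\tau\le1$, and from Theorem~\ref{th:forget} for $\tau\ge1$. Continuity follows by dominated convergence.

\textbf{Step 2. Folding at $V_M$.} Write $n=n_{J_1}(t,s,\cdot)$, $u=u_{J_2}(s,\cdot)$ and $x^*=2V_M-x$. For $y\in(V_M,V_F)$, Proposition~\ref{prop:shape} gives $u'(y)\le0$, and Proposition~\ref{prop:coupling} gives $n(y)\ge n(y^*)$. Let $E(x)=u(x)-u(x^*)$, where $u=0$ beyond $V_F$. Then
\[
-\int_{-\infty}^{V_F}nu'\ \ge\ -\int_{-\infty}^{V_M}n(x)\big(u'(x)+u'(x^*)\big)dx=-\int_{-\infty}^{V_M}nE'=\int_{-\infty}^{V_M}E\,dn ,
\]
since $E$ vanishes at $V_M$ and at $-\infty$. On $(-\infty,V_M]$, the function $n$ is nondecreasing by Proposition~\ref{prop:coupling}. On $[V_R,V_M]$ we have $E\ge0$ by Proposition~\ref{prop:shape}. On $(-\infty,V_R]$ we have $E=u>0$, and $dn$ has mass $n(V_R)>0$ there by \eqref{eq:n}. The last integral is therefore positive.
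\end{proof}

For $J_1=J_2=\Nb$, the kernel is $b$ times the response function denoted by $N_q$ in \cite{CCR2}. So $N_q$ has a constant sign, as conjectured there.

We collect the consequences used below. Since $0\le\F J\le\Phi_b(0)$, the map $\F$ sends $\X$ continuously into itself. Composing \eqref{eq:kernel}, we get for $k\ge1$
\begin{equation}\label{eq:Kk}
\begin{gathered}
\F^kJ_1(t)-\F^kJ_2(t)=(-1)^k\int_{-\infty}^tK^k_{J_1,J_2}(t,s)(J_1-J_2)(s)\,ds,\\
0<K^k_{J_1,J_2}(t,s)\le C_k\tau^{k/2-1}e^{-\tau/2}.
\end{gathered}
\end{equation}
These kernels are continuous, commute with translations, and depend only on the inputs before time $t$. They have the following properties.
\begin{itemize}
\item[(K1)] $K^k$ is bounded below by a positive constant when $\tau$ stays in a compact subset of $(0,\infty)$.
\item[(K2)] Given $k$ and $\eta>0$, there are $\varepsilon,R>0$ with the following property. If $|J_i-\tilde J_i|\le\varepsilon$ on $[t-R,t]$ for $i=1,2$, then $|K^k_{J_1,J_2}-K^k_{\tilde J_1,\tilde J_2}|(t,s)\le\eta$ for $\eta\le\tau\le1/\eta$, and
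\[
\int_{-\infty}^t\big|K^k_{J_1,J_2}-K^k_{\tilde J_1,\tilde J_2}\big|(t,s)\,e^{(t-s)/4}ds\le\eta .
\]
\item[(K3)] $\F$ is Lipschitz for the norm $\sup_t\omega(t)|w(t)|$, uniformly over the positive weights $\omega$ such that $\log\omega$ is $\frac14$-Lipschitz.
\item[(K4)] For a constant $J$, $\int_{-\infty}^tK^k_{J,J}(t,s)\,ds=|(\Phi_b^k)'(J)|$.
\end{itemize}
Property (K1) follows from the compactness of $\X$. For (K2), argue by contradiction at $t=0$, with inputs set to zero for positive times. Along a subsequence, $J_i$ and $\tilde J_i$ have the same weak-$*$ limit, and continuity and the bound in \eqref{eq:Kk} give the contradiction. Properties (K3) and (K4) follow directly from \eqref{eq:Kk}.

Finally, comparing $J$ with its truncation between two constants $0\le\alpha\le\beta\le B$, we find that
\begin{equation}\label{eq:local}
\alpha\le J\le\beta\text{ on }[t-R,t]\quad\Longrightarrow\quad\Phi_b(\beta)-Ce^{-R/4}\le\F J(t)\le\Phi_b(\alpha)+Ce^{-R/4}.
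\end{equation}

\section{Bounds on the activity for arbitrary delays}\label{sec:bounds}

\subsection{The map $\Phi_b$}

We prove that $\Phi_b$ has negative Schwarzian derivative $Sf=f'''/f'-\frac32(f''/f')^2$, and then argue as Singer \cite{Si}. The comparison with a gamma law is the classical sign-change argument for moment inequalities, see \cite{KPB}.

\begin{proof}[Proof of Proposition~\ref{prop:map}]
As in \cite{CCP}, Fubini's theorem gives $\Phi_b(J)=1/I(|b|J)$, with
\[
I(x)=\int_0^\infty e^{-s^2/2+sx}\,\frac{e^{sV_F}-e^{sV_R}}{s}\,ds .
\]
The function $I$ is increasing and log-convex. So $\Phi_b$ decreases, and $x=|b|\Nb$ is the unique solution of $xI(x)=|b|$. Also $|\Phi_b'(\Nb)|=xI'(x)/I(x)$, which increases strictly from $0$ to $\infty$ with $|b|$. This defines $b^*$.

Let $x\ge0$ and $\lambda=(V_F-V_R)/2$. Let $w$ be the probability density on $(0,\infty)$ proportional to $e^{-s^2/2+(x+V_M)s}\sinh(\lambda s)$, and let $\E$ be its expectation. Then $SI(x)=\E s^2-\frac32(\E s)^2$. We claim that this is negative.

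Suppose that $\lambda^2\ge2$. The identities $\int w'=0$ and $\int(s-\E s)w'=-1$ read
\[
\E s=x+V_M+\lambda\,\E\coth(\lambda s)>\lambda,\qquad
\operatorname{Var}s=1+\lambda\operatorname{Cov}\big(s,\coth(\lambda s)\big)\le1 ,
\]
where we used that $\coth$ decreases. Thus $\operatorname{Var}s<\frac12(\E s)^2$, which is the claim.

Suppose that $\lambda^2<2$. Differentiating $\coth y-1/y=\sum_{k\ge1}2y/(y^2+k^2\pi^2)$ gives $y^{-2}-\sinh^{-2}y\le1/3$. Hence $(\log(w/s))''\le-1+\lambda^2/3<0$. Let $w_0=a^2se^{-as}$ have the same mean $2/a$ as $w$. The ratio $w/w_0$ is strictly log-concave, and $w-w_0$ is orthogonal to affine functions. So $w-w_0$ has exactly two sign changes $s_1<s_2$, with signs $-,+,-$. Then $\int(s-s_1)(s-s_2)(w-w_0)<0$, that is, $\E s^2<6/a^2=\frac32(\E s)^2$.

By the composition rule for $S$, we get $S\Phi_b<0$ and $SG<0$ on $[0,\infty)$. Equivalently, $(G')^{-1/2}$ is strictly convex. The fixed points of $G$ other than $\Nb$ come in pairs $N^-<\Nb<N^+$, exchanged by $\Phi_b$. If such a pair exists, Rolle's theorem gives $y_1\in(N^-,\Nb)$ and $y_2\in(\Nb,N^+)$ where $G'=1$. Then $G'>1$ on $(y_1,y_2)$ and $G'<1$ outside $[y_1,y_2]$. It follows that $b<b^*$, that $G'(N^\pm)<1$, and that there is no other fixed point. Conversely, if $b<b^*$, then $G'(\Nb)>1$ and $G(0)>0$ give a fixed point in $(0,\Nb)$.
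\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}

Equation~\eqref{eq:main} is solved on $[0,kd]$ by induction on $k$. At each stage the input is known and bounded, and the activity is bounded by \eqref{eq:short}.

\medskip\noindent\textbf{Step 1. Uniform bound.} Let $J=N(\cdot-d)$ on $[0,kd]$ and $J=0$ elsewhere. Then $u_J(0)=\ub(0)$, so Theorem~\ref{th:comp} gives
\[
\int n_J(t,0,y)\,\ub(0,y)\,dy=\F J(t)\le\Phi_b(0).
\]
Neither $\ub(0)$ nor $\Phi_b(0)$ depends on $b$. On $[V_R,V_F]$ we have $u^0\le CA\,\ub(0)$. For $x\le V_R\le y<V_F$, Proposition~\ref{prop:coupling} gives $n_J(t,0,x)\le n_J(t,0,y)$, and so $n_J(t,0,x)\le\Phi_b(0)/\int_{V_R}^{V_F}\ub(0,y)\,dy$. Hence $N\le C_*A$, and we may take $C_*\ge1$. (For smooth compactly supported data, a bound independent of the input is proved differently in \cite[Lemma 5.1]{Bh}.)

From now on, $B=\max(C_*A,\Phi_b(0)+1)$. We extend $N$ by the constant $\Ni(-d)$ to $t<-d$, so that $N\in\X$. Apply Theorem~\ref{th:forget} to $u^0-u_J(0)$, now with $J=N(\cdot-d)$ on $\R$. With \eqref{eq:gauss} and \eqref{eq:udiff}, we obtain
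\begin{equation}\label{eq:reduced}
\forall t\in\R,\qquad|N(t)-\F N(t-d)|\le C\min(1,e^{-t}),
\end{equation}
and, for every $\tilde J\in\X$ and $t>0$,
\begin{equation}\label{eq:dens}
\|u(t)-u_{\tilde J}(t)\|_{L^1_v}\le Ce^{-t/2}+C\int_0^te^{-(t-s)/2}|N(s-d)-\tilde J(s)|\,ds .
\end{equation}

\noindent\textbf{Step 2. Proof of \eqref{eq:band}.} Suppose that $\alpha\le N\le\beta$ after a time $t_0\ge0$. By \eqref{eq:local} and \eqref{eq:reduced},
\[
\Phi_b(\beta)-Ce^{-R/4}\le N\le\Phi_b(\alpha)+Ce^{-R/4}\qquad\text{after }t_0+d+R .
\]
We start from $[\alpha,\beta]=[0,B]$ and repeat this $2k$ times. By Proposition~\ref{prop:map}, $G^k(0)\to N^-$ and $G^k(B)\to N^+$. Choosing first $k$ and then $R$ large gives \eqref{eq:band}. If $b\ge b^*$, we deduce that $N\to\Nb$, and \eqref{eq:dens} gives the convergence of $u$.

\medskip\noindent\textbf{Step 3. Rate for $b>b^*$.} By \eqref{eq:band}, (K2) and (K4), there are $\gamma\in(0,\frac14]$, $\kappa<1$ and $T$, independent of $d$, such that
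\[
\int_{-\infty}^{t-d}K_{N,\Nb}(t-d,s)\,e^{\gamma(t-d-s+1)}ds\le\kappa\qquad\text{for }t\ge T(1+d).
\]
Let $y(t)=\sup_{s\le t}e^{\gamma s/(1+d)}|N(s)-\Nb|$. For $s\le t-d$ we have $(t-s)/(1+d)\le t-d-s+1$. So \eqref{eq:kernel} and \eqref{eq:reduced} give $y(t)\le Be^{\gamma T}+\kappa y(t)+C$. Thus $y$ is bounded independently of $d$, and \eqref{eq:dens} completes the proof.\hfill$\square$

\section{Transition layers between the two pseudo-equilibria}\label{sec:front}

In this section $b<b^*$. The delay plays no role here.

\begin{theorem}\label{th:front}
There are $c>0$ and $U\in C^1(\R)$, with $U'>0$ and $U(\pm\infty)=N^\pm$, such that the map $\T Z:=\F Z(\cdot+c)$ satisfies $\T^2U=U$. Set $U_k=U$ for even $k$ and $U_k=\T U$ for odd $k$. Each $U_k'$ is continuous and tends to zero at $\pm\infty$. Moreover:
\begin{enumerate}
\item For $\delta,R>0$, there are $C$ and $\theta<1$ with the following property. If $Z\in\X$ satisfies $Z\le\Nb-\delta$ on $(-\infty,0]$ and $Z\ge\Nb+\delta$ on $[R,\infty)$, then for some $|\zeta|\le C$,
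\[
\forall k\ge0,\qquad\|\T^kZ-U_k(\cdot+\zeta)\|_\infty\le C\theta^k .
\]
If the two half-lines are exchanged in the assumption, the same holds with $U_{k+1}$ in place of $U_k$.
\item Let $\mathcal L_kz(t)=(-1)^k\int_{-\infty}^{t+kc}K^k_{U,U}(t+kc,s)z(s)\,ds$. There are $C$, $\theta<1$ and a bounded linear form $\ell$ on $L^\infty(\R)$, with $\ell(U')=1$, such that
\[
\forall k\ge1,\qquad\|\mathcal L_kz-\ell(z)U_k'\|_\infty\le C\theta^k\|z\|_\infty .
\]
\end{enumerate}
\end{theorem}

We first construct $U$, and then prove that it attracts. We write $\G=\F^2$. This map preserves order and commutes with translations, so it preserves nondecreasing functions. By \eqref{eq:local}, it acts on their limits at $\pm\infty$ as $G$. The pair $(U,c)$ is fixed once and for all, independently of $B$.

\subsection{Existence of the layer}

\noindent\textbf{Step 1. Two candidates.} Fix $y^-\in(N^-,\Nb)$ and $y^+\in(\Nb,N^+)$, so that $G(y^-)<y^-$ and $G(y^+)>y^+$. By \eqref{eq:local}, there is $R$ such that $\G Z(t)\ge y^+$ whenever $Z\ge y^+$ on $[t-R,t]$. For $\mu>1$, let $\G_\mu Z(t)=\G Z(\mu t)$ and $t_\mu=R/(\mu-1)$. The functions
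\[
\underline Z=N^-\mathbf 1_{t<t_\mu}+y^+\mathbf 1_{t\ge t_\mu},\qquad
\overline Z=y^-\mathbf 1_{t\le0}+N^+\mathbf 1_{t>0}
\]
satisfy $\underline Z\le\G_\mu\underline Z\le\G_\mu\overline Z\le\overline Z$. The iterates of $\underline Z$ therefore increase to a fixed point $Z_\mu$ of $\G_\mu$, which is continuous and nondecreasing. Choose $0\le t_\mu^-<t_\mu^+\le t_\mu$ with $Z_\mu(t_\mu^\pm)=y^\pm$.

Along a sequence $\mu\downarrow1$, the numbers $(\mu-1)t_\mu^\pm$ converge to limits $0\le c^-\le c^+\le R$, and $Z_\mu(t_\mu^\pm+\cdot)$ converges in $\X$ to a limit $U^\pm$. Since
\[
Z_\mu(t_\mu^\pm+t)=\G\big[Z_\mu(t_\mu^\pm+\cdot)\big]\big(\mu t+(\mu-1)t_\mu^\pm\big),
\]
the convergence is locally uniform, and
\[
U^\pm=\G U^\pm(\cdot+c^\pm),\qquad U^\pm(0)=y^\pm .
\]
The limits of $U^\pm$ at infinity are fixed points of $G$. So either one of the two functions goes from $N^-$ to $N^+$, or $U^-(+\infty)=\Nb=U^+(-\infty)$.

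\medskip\noindent\textbf{Step 2. The second case is impossible.} By (K2), (K4) and $G'(\Nb)>1$, there are $0<\delta\le\min|y^\pm-\Nb|$ and a compactly supported $\rho\ge0$ on $(0,\infty)$ such that
\[
\Lambda:=\int\rho>1,\qquad K^2_{Z,\Nb}(t,s)\ge\rho(t-s)\quad\text{whenever }\|Z-\Nb\|_\infty\le\delta .
\]
Let $S_j$ be a sum of $j$ independent variables with density $\rho/\Lambda$, and let $\bar c$ be the mean of that density.

In the second case, $z=U^+-\Nb$ satisfies $z\ge\delta\mathbf 1_{[0,\infty)}$. Fix $n$, and for $0\le j\le n$ put
\[
z_j(t)=\delta\Lambda^{j-n}\,\PP(S_j\le t+jc^+)\in[0,\delta].
\]
Then $z\ge z_0$. If $z\ge z_j$ with $j<n$, then
\[
z(t)\ge\G[\Nb+z_j](t+c^+)-\Nb\ge(\rho*z_j)(t+c^+)=z_{j+1}(t).
\]
Hence $z(t)\ge\delta\,\PP(S_n\le t+nc^+)$ for all $n$. If $c^+\ge\bar c$, the central limit theorem gives $z\ge\delta/2$ on $\R$, which contradicts $z(-\infty)=0$. So $c^+<\bar c$. The same argument gives $\Nb-U^-(t)\ge\delta\,\PP(S_n\ge t+nc^-)$, and so $c^->\bar c$. This contradicts $c^-\le c^+$.

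We thus have a nondecreasing $U$, going from $N^-$ to $N^+$, and $c\ge0$, such that $U=\G U(\cdot+2c)$. At a point where $U(t)=y^-$, we have $U\le y^-$ in the past, so $\G U(t)\le G(y^-)<U(t)$. Hence $c>0$.

\medskip\noindent\textbf{Step 3. Regularity.} By \eqref{eq:Kk},
\[
U_k(t+h)-U_k(t)=(-1)^k\int_{-\infty}^{t+kc}K^k_{U(\cdot+h),U}(t+kc,s)\big(U(s+h)-U(s)\big)ds .
\]
The kernel $K^2$ is bounded, and $\int|U(s+h)-U(s)|\,ds=|h|(N^+-N^-)$. So $U$ is Lipschitz. Dividing by $h$ and using dominated convergence, we get $U_k'=\mathcal L_kU'$ everywhere. Thus $U_k'$ is continuous. It tends to zero at infinity, because it is dominated by the convolution of an integrable function with $U'\in L^1\cap L^\infty$.

If $U'(t_0)=0$, the positivity of $K^2$ gives $U'=0$ on $(-\infty,t_0+2c]$. Repeating this gives $U'\equiv0$, which is false. So $U'>0$, and then $U_1'<0$.

\subsection{Exponential stability of the layer}

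\begin{proposition}\label{prop:squeeze}
There is $q_0>0$ with the following property. For every $H$, there are $C$ and $\theta<1$ such that, if $Z\in\X$ and
\[
U(\cdot-h)-q\le Z\le U(\cdot+h)+q,\qquad0\le h\le H,\quad0\le q\le q_0,
\]
then $\|\T^kZ-U_k(\cdot+\zeta)\|_\infty\le C\theta^k(h+q)$ for all $k\ge0$, for some $|\zeta|\le C(h+q)$.
\end{proposition}

\begin{proof}
Take $q_0\le\min(1,N^-)$, so that $U\pm q\in\X$. By (K2), (K4) and $G'(N^\pm)<1$, there is $\kappa<1$ such that $|\T^2[U\pm q]-U|\le\kappa q$ outside a fixed compact interval, provided $q_0$ is small. On that interval the difference is at most $Cq$, and $U'$ is bounded below on bounded sets. So there is $\sigma>0$ such that, after decreasing $q_0$ to have $\sigma q_0\le1$,
\begin{equation}\label{eq:FM}
\T^2[U+q]\le U(\cdot+\sigma q)+\kappa q,\qquad\T^2[U-q]\ge U(\cdot-\sigma q)-\kappa q .
\end{equation}

Set $M=4\sigma/(1-\kappa)$ and $H'=2H+Mq_0$. We say that $Z$ is \emph{enclosed by} $(\alpha,h,q)$ if
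\[
U(\cdot+\alpha)-q\le Z\le U(\cdot+\alpha+h)+q,\qquad h\ge0,\quad0\le q\le q_0,\quad h+Mq\le H'.
\]
We show that $\T^2Z$ then has a smaller enclosure. By translation, assume $\alpha=0$.

Choose $R$ so that $U'(t)\le1/(2M)$ for $|t|\ge R-1$. The functions $Z-U+q$ and $U(\cdot+h)+q-Z$ are nonnegative, and their sum is at least $U(\cdot+h)-U$. So one of them has integral at least $c_1h$ over $[-R-2,-R-1]$, with $c_1=c_1(H)>0$. Suppose it is the first one; the other case is symmetric. By (K1) and \eqref{eq:FM}, for some $c_2=c_2(H)>0$,
\[
\T^2Z(t)\ge U(t-\sigma q)-\kappa q+c_2h\,\mathbf 1_{|t|\le R}.
\]
Fix $\eta\in(0,1)$ with $\eta\|U'\|_\infty\le c_2$, $\eta H'\le1$ and $\eta H'\le2M(1-\kappa)q_0$. Considering $|t|\le R$ and $|t|>R$ separately, we obtain
\[
\T^2Z\ge U(\cdot-\sigma q+\eta h)-\kappa q-\frac{\eta h}{2M}.
\]
The upper bound comes from \eqref{eq:FM}. So $\T^2Z$ is enclosed by $(\alpha',h',q')$, where
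\[
|\alpha'-\alpha|\le\sigma q+h,\qquad h'=(1-\eta)h+2\sigma q,\qquad q'=\kappa q+\frac{\eta h}{2M}\le q_0 .
\]
Indeed $h'+Mq'=(1-\eta/2)h+(M-2\sigma)q$. Thus $h+Mq$ decreases by a fixed factor at each step, and the successive values of $\alpha$ converge geometrically to some $\zeta$. This proves the result for even $k$. For odd $k$, we apply $\T$ once more and use (K3).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:front}]
In statement 1,
\[
(\Nb+\delta)\mathbf 1_{t\ge R}\le Z\le(\Nb-\delta)\mathbf 1_{t\le0}+B\,\mathbf 1_{t>0}.
\]
Apply $\T^{2j}$ to the two bounds. For some $j=j(\delta)$, their limits at $\pm\infty$ are within $q_0/2$ of $N^\pm$. As they are nondecreasing, $U(\cdot-H)-q_0\le\T^{2j}Z\le U(\cdot+H)+q_0$ for some $H=H(\delta,R)$. Proposition~\ref{prop:squeeze} then applies. If the half-lines are exchanged, \eqref{eq:local} shows that $\F Z$ satisfies the original assumption, with other constants.

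For statement 2, apply Proposition~\ref{prop:squeeze} to $U+\varepsilon z$, with $h=0$ and $q=\varepsilon\|z\|_\infty$, and call the shift $\zeta_\varepsilon$. As $\varepsilon\downarrow0$, the quotient $(\T^k[U+\varepsilon z]-U_k)/\varepsilon$ tends to $\mathcal L_kz$ by (K2). Along a subsequence, $\zeta_\varepsilon/\varepsilon$ tends to a number $\ell(z)$ with $|\ell(z)|\le C\|z\|_\infty$. This gives the estimate. The estimate in turn gives $\ell(z)=\lim_j\mathcal L_{2j}z(0)/U'(0)$. So $\ell$ is linear and $\ell(U')=1$.
\end{proof}

\section{Proof of Theorem~\ref{th:per}: induction along a train of layers}\label{sec:proof}

Let $b<b^*$ and $D=d+c>4$. In this section, $o(1)$ refers to $D\to\infty$. We join the layers by setting
\[
\Xi(kD+t)=U_k(t),\qquad\Theta(kD+t)=U_k'(t),\qquad k\in\mathbb Z,\quad-D/2\le t<D/2 .
\]
Both functions are $2D$-periodic. Since $U_k(+\infty)=U_{k+1}(-\infty)$, these identities remain true for $|t|\le3D/4$, up to a uniform error $o(1)$. Let $\varpi$ be a common modulus of continuity of $U_0'$ and $U_1'$. For $|s|\le1$,
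\begin{equation}\label{eq:shift}
\|\Theta(\cdot+s)-\Theta\|_\infty\le\varpi(|s|)+o(1),\qquad
\|\Xi(\cdot+s)-\Xi-s\Theta\|_\infty\le|s|\varpi(|s|)+o(1).
\end{equation}

We measure histories, and the failure to solve $Z(\cdot+D)=\T Z$, by
\[
\|w\|_j=\sup_{t\le D+j}e^{t/D}|w(t)|\quad(j=0,1,2),\qquad
\varrho(Z)=\sup_{t\in\R}\min(1,e^{t/D})\,|Z(t+D)-\T Z(t)| .
\]
We have $\|w\|_j\le5\|w\|_\infty$, and $\|w(\cdot+s)\|_j\le2\|w\|_{j+1}$ for $|s|\le1$ and $j=0,1$. By \eqref{eq:kernel} and $\T U_k=U_{k+1}$, we have $\varrho(\Xi)=o(1)$.

Let $\chi$ be the indicator function of $[-3D/4,3D/4]$. Since $\|\Theta\chi-U'\|_\infty\to0$, we have $\ell(\Theta\chi)\to1$. We define the \emph{phase} of $w$ by $a(w)=\ell(w\chi)/\ell(\Theta\chi)$. There is $C_0\ge1$ such that, for all large $D$,
\[
a(\Theta)=1,\qquad|a(w)|\le C_0\|w\|_0,\qquad\|\Theta\|_2\le C_0 .
\]

\subsection{Contraction up to a time shift}

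\begin{proposition}\label{prop:key}
For every $\eta>0$, there are an even integer $m\ge2$ and constants $\varepsilon_1,C_1>0$ such that the following holds for large $D$. If $Z_1,Z_2\in\X$ and $\|Z_i-\Xi\|_0\le\varepsilon_1$, then $w=Z_1-Z_2$ satisfies
\[
\|w(\cdot+mD)-a(w)\Theta\|_2\le\eta\|w\|_0+C_1\big(\varrho(Z_1)+\varrho(Z_2)\big).
\]
\end{proposition}

\begin{proof}
Let $m$ and $\eta'>0$ be fixed for the moment. Take $1\le k\le m+1$ and $|t|\le D/2$. We have $\varrho(Z(\cdot+jD))\le\varrho(Z)$ for $j\ge0$. A telescoping sum and (K3) therefore give
\[
|Z_i(t+kD)-\T^kZ_i(t)|\le C_m\varrho(Z_i).
\]
Put $t'=t+kc$, so that $t'\le3D/4$ for large $D$. By \eqref{eq:Kk},
\[
\big|\T^kZ_1-\T^kZ_2-\mathcal L_k(w\chi)\big|(t)\le\int_{-\infty}^{t'}\big|K^k_{Z_1,Z_2}-K^k_{U,U}\big|(t',s)\,|w(s)|\,ds+\int_{-\infty}^{-3D/4}K^k_{U,U}(t',s)\,|w(s)|\,ds .
\]
For $s\le t'$ we have $|w(s)|\le2e^{(t'-s)/4}\|w\|_0$. The second integral is thus $o(1)\|w\|_0$. On $[-3D/4,3D/4]$ we have $|Z_i-U|\le3\varepsilon_1+o(1)$. By (K2), the first integral is at most $\eta'\|w\|_0$ if $\varepsilon_1$ is small and $D$ is large. Statement 2 of Theorem~\ref{th:front} now gives
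\[
|w(t+kD)-a(w)U_k'(t)|\le\big(C\theta^k+\eta'+o(1)\big)\|w\|_0+C_m\big(\varrho(Z_1)+\varrho(Z_2)\big),
\]
where $C$ does not depend on $m$.

In the norm $\|w(\cdot+mD)-a(w)\Theta\|_2$, this quantity carries a weight at most $2e^{k-m}$. The remaining times, where the argument of $w$ is below $D/2$, contribute at most $Ce^{-m}\|w\|_0$. Since $\max_{0\le k\le m+1}e^{k-m}\theta^k\to0$ as $m\to\infty$, it suffices to choose $m$, $\eta'$, $\varepsilon_1$ and $D$ in this order.
\end{proof}

We fix $\eta=1/(32C_0^2)$, and with it $m$, $\varepsilon_1$ and $C_1$.

\begin{definition}
A function $Z\in\X$ is an \emph{$\varepsilon$-train} if it is continuous on $[-D,\infty)$ and
\[
\|Z-\Xi\|_1\le\varepsilon,\qquad|Z(t+D)-\T Z(t)|\le\varepsilon^2e^{-t/D}\quad\text{on }\R .
\]
\end{definition}

\begin{proposition}\label{prop:phase}
There are $\varepsilon_0,C,\gamma>0$ such that the following holds for $\varepsilon\le\varepsilon_0$ and $D$ large, depending on $\varepsilon$. If $Z_1,Z_2$ are $\varepsilon$-trains, there is $|s|\le C\varepsilon$ such that
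\[
\forall t\ge0,\qquad|Z_2(t+s)-Z_1(t)|\le C\varepsilon e^{-\gamma t/D}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. A train remains a train.} Let $Z$ be an $\varepsilon$-train and $\alpha=a(Z-\Xi)$, so that $|\alpha|\le C_0\varepsilon$. Proposition~\ref{prop:key}, applied to $Z$ and $\Xi$, and \eqref{eq:shift} give
\[
\|Z(\cdot+mD)-\Xi(\cdot+\alpha)\|_2\le\eta\varepsilon+C_1\varepsilon^2+5C_0\varepsilon\,\varpi(C_0\varepsilon)+o(1)\le\varepsilon/2 .
\]
So $Z(\cdot+mD-\alpha)$ is an $\varepsilon$-train. By induction, there are times $T_n$, with $T_0=0$ and $|T_{n+1}-T_n-mD|\le C_0\varepsilon$, such that each $Z_1(\cdot+T_n)$ is an $\varepsilon$-train.

\textbf{Step 2. Choice of the shift.} We use a shooting argument. Set
\[
w_n^s=Z_2(\cdot+T_n+s)-Z_1(\cdot+T_n),\qquad a_n(s)=a(w_n^s),\qquad\delta_n=16C_0\varepsilon\,2^{-n}.
\]
Each $a_n$ is continuous on $[-2\delta_0,2\delta_0]\subset[-1,1]$. We construct nested compact intervals $I_n\subset[-2\delta_0,2\delta_0]$ such that
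\begin{equation}\label{eq:ind}
a_n(I_n)=[-\delta_n,\delta_n],\qquad\|w_n^s\|_0\le2C_0\delta_n\quad\text{for }s\in I_n .
\end{equation}

\noindent\underline{Initialization.} For $|s|\le2\delta_0$, \eqref{eq:shift} gives
\[
\|w_0^s-s\Theta\|_0\le3\varepsilon+10\delta_0\varpi(2\delta_0)+o(1)\le4\varepsilon .
\]
Hence $|a_0(s)-s|\le\delta_0/4$, and $a_0$ maps some compact interval $I_0$ onto $[-\delta_0,\delta_0]$. On $I_0$ we have $|s|\le\frac54\delta_0$, so $\|w_0^s\|_0\le\frac54C_0\delta_0+4\varepsilon\le2C_0\delta_0$.

\noindent\underline{Inductive step.} Let $s\in I_n$. The two functions whose difference is $w_n^s$ are within $\varepsilon+2C_0\delta_0\le\varepsilon_1$ of $\Xi$ in the norm $\|\cdot\|_0$. Since $T_n\ge nD$, each has $\varrho\le2\varepsilon^22^{-n}$. Also $w_{n+1}^s=w_n^s(\cdot+T_{n+1}-T_n)$. By Proposition~\ref{prop:key} and \eqref{eq:shift},
\[
\|w_{n+1}^s-a_n(s)\Theta\|_0\le\big(2\eta+5C_0\varpi(C_0\varepsilon)+o(1)\big)\,2C_0\delta_n+8C_1\varepsilon^22^{-n}\le8\eta C_0\delta_n=\frac{\delta_n}{4C_0}.
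\]
The conditions on $\varepsilon$ and $D$ needed here do not depend on $n$. It follows that $|a_{n+1}-a_n|\le\delta_n/4$ on $I_n$. So $a_{n+1}$ maps some compact interval $I_{n+1}\subset I_n$ onto $[-\delta_{n+1},\delta_{n+1}]$. There $|a_n|\le\frac34\delta_n$, and therefore $\|w_{n+1}^s\|_0\le C_0\delta_n=2C_0\delta_{n+1}$. This proves \eqref{eq:ind}.

\noindent\underline{Conclusion.} Take $s\in\bigcap_nI_n$. For $T_n\le t\le T_{n+1}$,
\[
|Z_2(t+s)-Z_1(t)|\le e^{m+1}\|w_{n+1}^s\|_0\le C\varepsilon2^{-n-1},\qquad t\le(n+1)(m+1)D .
\]
The result follows with $\gamma=\log2/(m+1)$.
\end{proof}

\subsection{Solutions become trains of layers}

\begin{proposition}\label{prop:enter}
For every $A$ there is $C$ with the following property. Let $\varepsilon>0$, and let $d$ be large, depending on $A$ and $\varepsilon$. For data in $\mathcal D_A^\circ$, there are $|\zeta|\le C$ and an integer $2\le k_0\le k(A,\varepsilon)$ such that $Z=N(\cdot+k_0D-\zeta)$ and $Z(\cdot+2D)$ are $\varepsilon$-trains. The integer $k_0$ is even if $\Ni<\Nb$ and odd if $\Ni>\Nb$.
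\end{proposition}

\begin{proof}
Suppose that $\Ni\le\Nb-1/A$. Then $N\le\Nb-1/A$ on $(-\infty,0]$. By \eqref{eq:reduced}, $N(t)\ge\Phi_b(\Nb-1/A)-Ce^{-t}$ on $(0,d]$. Let $Y=N$ on $(-\infty,d]$ and $Y=N^+$ afterwards. Statement 1 of Theorem~\ref{th:front} applies to $Y$, with constants independent of $d$, and provides $\zeta$. Moreover $\T^kN(t)=\T^kY(t)$ for $t\le d-kc$.

Estimate \eqref{eq:reduced} can be written as
\begin{equation}\label{eq:defect}
|N(t+D)-\T N(t)|\le C\min(1,e^{-t-D}).
\end{equation}
A telescoping sum and (K3), with the weight $e^{t/4}$, give $|N(t+kD)-\T^kN(t)|\le C_ke^{-(t+D)/4}$. So, for each fixed $k\ge0$,
\[
\sup_{|t|\le D/2}|N(t+kD-\zeta)-U_k(t)|\le C\theta^k+o(1).
\]
For a fixed even $k_0\ge2$, the function $Z=N(\cdot+k_0D-\zeta)$ is continuous on $[-D,\infty)$ when $D$ is large. The last estimate and \eqref{eq:defect} give
\[
\|Z-\Xi\|_1\le C\max_{0\le k\le k_0+1}e^{k-k_0}\theta^k+o(1),\qquad|Z(t+D)-\T Z(t)|\le Ce^{-k_0}e^{-t/D},
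\]
with $C$ independent of $k_0$. The same holds with $k_0+2$. We choose $k_0$ large, and then $d$. If $\Ni\ge\Nb+1/A$, we set $Y=N^-$ after time $d$, replace $U_k$ by $U_{k+1}$, and take $k_0$ odd.
\end{proof}

\subsection{The periodic limit}

\begin{proof}[Proof of Theorem~\ref{th:per}]
\textbf{Step 1. Existence.} Let $\varepsilon$ be small, let $d$ be large, and let $Z$ be given by Proposition~\ref{prop:enter}. Apply Proposition~\ref{prop:phase} to $Z$ and $Z(\cdot+2D)$. We obtain $P$, with $|P-2D|\le C\varepsilon$, such that $|Z(t+P)-Z(t)|\le C\varepsilon e^{-\gamma t/D}$ for $t\ge0$. So $Z(\cdot+nP)$ converges locally uniformly to a continuous $P$-periodic function $Z^\per$, and
\begin{equation}\label{eq:Zper}
|Z(t)-Z^\per(t)|\le C\varepsilon e^{-\gamma t/D}\quad(t\ge0),\qquad|Z^\per-\Xi|\le C\varepsilon\quad\text{on }[0,3D].
\end{equation}
The second bound holds because $Z$ and $Z(\cdot+2D)$ are both $\varepsilon$-trains. Passing to the limit in \eqref{eq:reduced}, we get $Z^\per=\F Z^\per(\cdot-d)$. Thus, with $J=Z^\per(\cdot-d)$, the pair $(u_J,Z^\per)$ is a $P$-periodic solution of \eqref{eq:main}.

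The period $P$ is minimal. Otherwise $P/j$ would be a period for some $j\ge2$, and one of its multiples $P'$ would lie in $[D/2,D+1]$. But by \eqref{eq:Zper}, $Z^\per(3D/4)$ is close to $N^+$, whereas $Z^\per(3D/4+P')$ is close to $N^-$.

\textbf{Step 2. Statements 1 and 2.} Two periodic functions whose difference tends to zero at $+\infty$ are equal. So the orbit of $Z^\per$ does not depend on $\varepsilon$ or $B$. Take as reference the orbit obtained from the datum $(\ub(0),0)$, which belongs to $\mathcal D_A^\circ$ for all large $A$. The sets $\mathcal D_A^\circ$ increase with $A$. By Propositions~\ref{prop:phase} and~\ref{prop:enter}, every datum in $\mathcal D_A^\circ$ leads to the reference orbit when $d\ge d_A$.

Let $N_d^\per$ be a point of this orbit that minimizes the distance to $\Xi$ in $L^\infty(0,3D)$. Since $\varepsilon$ can be taken arbitrarily small as $d\to\infty$, this distance and $P_d-2D$ both tend to zero. This is statement 1. With $\varepsilon$ fixed, \eqref{eq:Zper} gives the estimate on $N$ in \eqref{eq:conv}; the times before $k_0D-\zeta$ only affect the constant. The estimate on $u$ follows from \eqref{eq:dens}.

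\textbf{Step 3. Statement 3.} For $\delta\le1$, the data belong to a set $\mathcal D_A$ with $A$ independent of $d$, by \eqref{eq:gauss} and $N_d^\per\le\Phi_b(0)$. We fix the corresponding $B$ and $\varepsilon=\varepsilon_0$. By statement 1, $N_d^\per-\Xi\to0$ uniformly on $[-jD,2D]$ for each fixed $j$. So $\|N_d^\per-\Xi\|_1\le\varepsilon/2$ for large $d$.

By periodicity, we may assume that $t_0\in[-2P_d,-P_d]$. Let $Z=N(\cdot-t_0)$ on $[t_0-d,\infty)$, and $Z=N_d^\per$ before. The input $J=Z(\cdot-d)$ satisfies $u_J(t_0)=u_d^\per(t_0)$. So Theorem~\ref{th:forget} gives
\[
|Z(t)-\F Z(t-d)|\le C\delta\min(1,e^{t_0-t})\qquad\text{on }\R .
\]
In particular $|Z(t+D)-\T Z(t)|\le C\delta e^{-t/D}$. Using (K3) on a bounded number of intervals of length $d$, we also get $|Z-N_d^\per|\le C\delta$ on $(-\infty,D+1]$. For $\delta$ small, $Z$ and $N_d^\per$ are thus $\varepsilon$-trains. We conclude with Proposition~\ref{prop:phase} and \eqref{eq:dens}, after increasing $d_0$.
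\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $L_d-d$ is bounded, \eqref{eq:dens} reduces the statement to the estimate on $N$. For each fixed $n$, an induction based on \eqref{eq:local} and \eqref{eq:reduced} gives $R_n$, independent of $d$, such that
\begin{equation}\label{eq:finite}
|N-\Phi_b^{n+1}(\Ni)|\le\eta\qquad\text{on }[nd+R_n,(n+1)d].
\end{equation}
It remains to treat $n\ge n_0$, for some $n_0$ independent of $d$. If $b\ge b^*$, this follows from \eqref{eq:band} and $\Phi_b^n(\Ni)\to\Nb$.

Let $b<b^*$ and, say, $\Ni<\Nb$. Then $\Phi_b^{n+1}(\Ni)$ tends to $N^+$ along even $n$ and to $N^-$ along odd $n$. Choose $\varepsilon$ so that $C\varepsilon\le\eta/4$ in \eqref{eq:Zper}, and recall that $Z^\per$ has period $2L_d$. For $R$ and $d$ large and every $j\ge0$, the function $Z$ is then within $3\eta/4$ of $N^+$ (for even $j$) or $N^-$ (for odd $j$) on $[jL_d+R,(j+1)L_d-R]$. Finally $Z=N(\cdot+k_0L_d+O(1))$, with $k_0$ even and bounded. This gives the claim for large $n=k_0+j$, after increasing $R$. The case $\Ni>\Nb$ is the same, with $k_0$ odd.
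\end{proof}

\begin{remark}\label{rk:sharp}
Estimate \eqref{eq:finite} also holds for $\Ni=\Nb$, so the theorem of \cite{RS} is recovered in that case too. For $b<b^*$ and $\Ni\ne\Nb$, that theorem cannot be made uniform in $n$ with the time scale $d$. Indeed, take $n=\lfloor d/(L_d-d)\rfloor\sim d/c$. Then $nd=(n-1)L_d+O(1)$, and Corollary~\ref{cor} gives
\[
\frac1d\int_{nd}^{(n+1)d}|N(t)-\Phi_b^{n+1}(\Ni)|\,dt\longrightarrow N^+-N^-\qquad\text{as }d\to\infty .
\]
\end{remark}

\section{Conclusion}

Under the condition $V_R+V_F\ge0$, the firing rate depends monotonically on the whole history of the inhibition. This makes the stationary state globally attracting, for every delay, down to and including $b=b^*$. Below $b^*$, the jumps between the two pseudo-equilibria become stable fronts. For a large delay they form an attracting periodic solution, and each jump adds a lag $c$ to the delay.

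Several questions are not settled here. We do not prove that \emph{all} nonstationary solutions approach the periodic orbit. Histories that cross $\Nb$ are covered only near the orbit, and the threshold $d_A$ is not explicit and depends on the class of data. For $b<b^*$ and moderate delays, we only have the bounds \eqref{eq:band}. Finally, Propositions~\ref{prop:coupling} and~\ref{prop:shape} both use the inequality $bJ\le V_M$. It can fail when $V_R+V_F<0$ or $b>0$, and we make no claim in those cases.

\end{document}
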